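\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\re}{Re}

\title{Which Discriminants are Statistical Models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Horn uniformization attaches a complex variety of maximum likelihood degree one to any configuration of integer vectors with sum zero. Few of these varieties carry a statistical model. We determine which ones do, in every dimension. The answer is a finite test on the discriminant, and its proof rests on a new Positivstellensatz. Every discrete model with rational maximum likelihood estimator is a monomial image of a product of pieces that pass the test. For curves we obtain a complete classification by lattice polygons without even points. Every cyclic quotient surface singularity yields such a polygon.
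\end{abstract}

\maketitle

\section{Introduction}

Consider an experiment with outcomes $0,1,\ldots,n$. A \emph{model} for it is a subset $\mathcal M$ of the open simplex $\Delta_n$ of positive probability vectors. If outcome $j$ is observed $u_j$ times, then the \emph{maximum likelihood estimator} (MLE) selects the point $p\in\mathcal M$ at which $\sum_j u_j\log p_j$ is largest. The model has \emph{rational MLE} if this point is a rational function of $u$.

Building on Kapranov \cite{Kap}, Huh \cite{Huh} showed that such a function has the form
\begin{equation}\label{eq:horn}
p_j \,=\, \lambda_j\prod_i \Bigl(\sum_k h_{ik}u_k\Bigr)^{h_{ij}},
\end{equation}
where $H=(h_{ij})$ is an integer matrix whose columns sum to zero. Duarte, Marigliano and Sturmfels \cite{DMS} proved that \eqref{eq:horn} is an MLE precisely when its coordinates sum to one and are positive for positive $u$. They call $(H,\lambda)$ a \emph{Horn pair}. The rows of $H$ determine a discriminant. A Horn pair amounts to a multiple of that discriminant in which, after changing the signs of some variables, one term is positive and all others are negative.

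This lets us recognize a model that is already written down, but it does not tell us where the models are. A discriminant has infinitely many multiples, and fewer than four percent of the candidates tried in \cite[\S5]{DMS} were successful. This article answers the resulting question:
\emph{Which discriminants have such a multiple, and hence are statistical models?}

A first test case is the discriminant of the polynomial
\begin{equation}\label{eq:tetra}
1-z_1t^\alpha-z_2t^\beta+t^\gamma ,\qquad 0<\alpha<\beta<\gamma .
\end{equation}
For $(\alpha,\beta,\gamma)=(1,2,3)$ it equals $27-18z_1z_2-4z_1^3-4z_2^3-z_1^2z_2^2$, up to sign. Its four negative terms, divided by $-27$, are the probabilities of a model in $\Delta_3$. For $(1,8,11)$ the signs are wrong, but a multiplier repairs them. For $(2,3,5)$ no multiplier can. We shall see that the outcome is governed by two divisibility conditions.

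Earlier classifications concern special classes of models. Log-linear surfaces are treated in \cite{GRS}, and log-linear families of higher dimension in \cite{DDPS,DLL}. Bik and Marigliano \cite{BM} studied curves whose likelihood has a single critical point on the parameter line. Am\'endola, Nguyen and Oldekop \cite{ANO} proved their degree conjecture. That way of counting excludes curves with cusps, such as the model in $\Delta_3$ above. All curves in \cite{ANO,BM} come from one discriminant, namely $1-z_1-z_2$.

Our main result (Theorem~\ref{thm:main}) is stated and explained in Section~2. It replaces the search for a multiplier by three decidable conditions on the discriminant itself. In Section~3 we deduce the classification of all curves with rational MLE. Section~4 contains the proof of Theorem~\ref{thm:main}. Its core is a Positivstellensatz (Theorem~\ref{thm:pos}) that is not specific to discriminants. In Section~5 we settle the family \eqref{eq:tetra} for all exponents, and we exhibit a model that the algorithm in \cite{DMS} misses.

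\section{How to be Statistical}

Let $B$ be a configuration with discriminant $\Delta$, and let $C$ be a chamber of $B$. These notions, and the ones in bold, are defined below.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item The pair $(B,C)$ is \textbf{statistical}.
\item The discriminant $\Delta$ divides $1-P$ for some polynomial $P$ with positive coefficients and exponents in $C\setminus\{0\}$.
\item The chamber $C$ is a \textbf{corner} of $\Delta$, the pair $(B,C)$ is \textbf{log-linear at the boundary}, and $\Delta$ has no \textbf{stray zeros}.
\end{enumerate}
Furthermore, a model has rational MLE if and only if it is a \textbf{monomial image} of a product of sheets of statistical pairs.
\end{theorem}

The equivalence of (1) and (2) is \cite[Theorem 1]{DMS} in different coordinates. The new condition is (3), which involves no unknown polynomial $P$. Its three parts are easily seen to be necessary. The point is that they suffice.

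\begin{example}
Let $B=\{x_1,\,x_2,\,-x_1-x_2\}$, and let $C$ be the nonnegative quadrant. The sheet is the segment of coin probabilities $(x_1,x_2)/(x_1+x_2)$, and $\Delta=1-z_1-z_2$. The choice $P=z_1+z_2$ describes one toss. The multiple $(1+z_1)\Delta=1-z_1^2-z_1z_2-z_2$ gives the staged tree in \cite[Example 2]{DMS}. The nonnegative zeros of $\Delta$ form a smooth arc that cuts one vertex off its Newton triangle. Condition (3) asks for the same picture in general.
\end{example}

Let $N\cong\ZZ^r$ with $r\geq2$. The torus $T=\Hom(N,\CC^*)$ has characters $z^m$ for $m\in N$. The \emph{logarithmic gradient} of $f=\sum c_mz^m$ is the map $\theta f=\sum c_mz^m\,m$ from $T$ to $N_\CC$.

A \emph{configuration} is a finite set $B$ of nonzero linear forms on $N$, no two proportional, which generate the dual lattice and sum to zero. Their hyperplanes divide $N_\RR$ into closed cones, called \emph{chambers}. Fix a chamber $C$, and write $G^\circ$ for the relative interior of a face $G$ of $C$. For $\ell\in B$ let $\tilde\ell=\pm\ell$ be the form that is positive on $C^\circ$. We call $\ell$ \emph{positive} if $\tilde\ell=\ell$, and \emph{negative} otherwise. The Horn--Kapranov map $\Psi:N_\CC\dashrightarrow T$ is defined by
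\begin{equation}\label{eq:psi}
\Psi(x)^m\,=\,\prod_{\ell\in B}\tilde\ell(x)^{\ell(m)} .
\end{equation}
It is homogeneous of degree zero. The set $\Psi(C^\circ)$ is the \emph{sheet} of $(B,C)$.

We assume that the closure $\nabla$ of the image of $\Psi$ is a hypersurface. The last part of Theorem~\ref{thm:main} shows that nothing is lost by this. The \emph{discriminant} $\Delta$ is the irreducible real Laurent polynomial that defines $\nabla$. Up to signs and coordinates, it is the $A$-discriminant of a Gale dual $A$ of $B$. By \cite{Kap}, the map $\Psi:\PP(N_\CC)\dashrightarrow\nabla$ is birational, with inverse $z\mapsto[\theta\Delta(z)]$. In other words, $x$ is the logarithmic normal of $\nabla$ at $\Psi(x)$.

The pair $(B,C)$ is \emph{statistical} if there are $m_0,\ldots,m_n\in C\cap N$, spanning $N_\RR$, such that the matrix $H=(\ell(m_j))_{\ell\in B,\,0\le j\le n}$ belongs to a Horn pair. A \emph{monomial image} of a product of sheets is its image under a map $z\mapsto(c_0z^{m_0},\ldots,c_nz^{m_n})$. Here $c_j>0$, and the $m_j$ are lattice points in the product of the chambers. For fixed exponents, the image lies in $\Delta_n$ exactly when the $c_j$ solve a system of linear equations.

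Two more pieces of notation are needed. For a face $G$ of $C$, let $N_G$ be the set of lattice points in its span. We write $[\,\cdot\,]$ for classes modulo that span, and $C/G$ for the image of $C$. Let $B_G$ consist of the forms in $B$ that vanish on $G$, and let $\sigma_G$ be their sum. Formula \eqref{eq:psi}, with $B_G$ in place of $B$, defines a map $\Psi_G$ from $(N/N_G)_\CC$ to $\Hom(N/N_G,\CC^*)$.

Next, let $Y$ be the normal projective toric variety of the Newton polytope $Q$ of $\Delta$. Its nonnegative part $Y_{\geq0}$ has one stratum for each face $R$ of $Q$. The zeros of $\Delta$ on that stratum are the positive zeros of the sum $\Delta_R$ of the terms with exponents in $R$. Such a zero is \emph{simple} if $\theta\Delta_R$ does not vanish there.

\begin{definition}
The three conditions in part (3) of Theorem~\ref{thm:main} are as follows.
\begin{enumerate}
\item[(a)] The chamber $C$ is a \emph{corner} of $\Delta$ if, after division by one of its terms, $\Delta$ has constant term $1$ and its exponents generate the cone $C$. We then use this normalization.
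\item[(b)] The pair $(B,C)$ is \emph{log-linear at the boundary} if, for each face $G\neq\{0\},C$, there is a polynomial $f_G$ with positive coefficients and exponents in $(C/G)\setminus\{0\}$ such that $\theta f_G\circ\Psi_G$ is the identity.
\item[(c)] A zero of $\Delta$ in $Y_{\geq 0}$ is \emph{stray} if it is not simple or is not in the closure of the sheet.
\end{enumerate}
\end{definition}

Condition (b) says that the terms of $f_G$ define a log-linear model whose MLE is given by $\Psi_G$. We shall see that $f_G\circ\Psi_G=\sigma_G$, so elimination finds the only candidate for $f_G$. Condition (a) is read off from $\Delta$, and (c) is decided by real quantifier elimination. Hence \emph{it is decidable whether $(B,C)$ is statistical}. If it is, then linear programming in increasing degrees finds $P$.

\begin{example}[$r=3$]
Let $N$ consist of the vectors in $\ZZ^3$ whose entries have equal parity. Let $B$ consist of the three forms $x_i$ and the three forms $-(x_i+x_j)/2$, and let $C$ be the nonnegative orthant. Then $\Delta=1-(z_1^2+z_2^2+z_3^2+z_1z_2z_3)/4$, so (2) holds. The model is a piece of the Cayley cubic in $\Delta_3$. For the ray $G$ through $(1,0,0)$ we have $B_G=\{x_2,x_3,-(x_2+x_3)/2\}$ and $f_G=(z_2+z_3)^2/4$. The log-linear model at this boundary point is the Hardy--Weinberg curve.
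\end{example}

\section{Curves}

For $r=2$, Theorem~\ref{thm:main} turns into a statement about lattice polygons. Let $\Lambda\cong\ZZ^2$ be the dual lattice of $N$. We call the points of $2\Lambda$ \emph{even}.

\begin{definition}
A \emph{dart} is a polygon $\Pi$ with vertices $0,s_0,\ldots,s_K\in\Lambda$, where $K\geq1$, of the following shape. The vectors $s_0,s_K$ are a basis of $\Lambda_\RR$. In this basis, the broken line $s_0\cdots s_K$ is the graph of a strictly decreasing convex function with breaks at $s_1,\ldots,s_{K-1}$. We put
\[
a=s_0,\qquad a'=-s_K,\qquad b_k=s_{k-1}-s_k .
\]
If the vertices generate $\Lambda$, then the pair of $\Pi$ is $B=\{a,a',-b_1,\ldots,-b_K\}$ and $C=\{a\geq0,\,a'\geq0\}$.
\end{definition}

\begin{theorem}\label{thm:curves}
The statistical pairs with $r=2$ are exactly the pairs of darts that contain no even point other than $0$. The curves with rational MLE are exactly the one-dimensional models that are monomial images of their sheets.
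\end{theorem}

A dart is the union of the triangles with vertices $0,s_{k-1},s_k$. The next lemma therefore makes the classification explicit. The \emph{height} of such a triangle is the lattice distance from $0$ to the opposite edge.

\begin{lemma}\label{lem:triangle}
A lattice triangle with a vertex at $0$ contains no other even point if and only if, in some lattice basis, its other vertices are $(0,1),(g,1)$ with $g\geq1$, or $(1,h),(2,h)$ with $h$ odd. In both cases the height is odd.
\end{lemma}

\begin{proof}
Write the vertices as $(p,h)$ and $(p+g,h)$ with $g,h\geq1$. The condition says that the interval $[p/h,(p+g)/h]$ contains no fraction with denominator at most $h/2$. This holds for $h=1$ and fails for even $h$. Let $h=2n+1\geq3$. The interval must lie strictly between two consecutive Farey fractions of order $n$. Their denominators $d,e$ satisfy $d+e\geq n+1$, and hence $de\geq n$. Their distance is
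\[
\frac1{de}\,\geq\,\frac gh+\frac1{dh}+\frac1{eh}.
\]
Thus $2n+1\geq gde+d+e\geq gn+n+1$, so $g=1$ and equality holds throughout. Then $\{d,e\}=\{1,n\}$, and one endpoint has distance $1/h$ from an integer. After a shear and a reflection, the interval is $[1/h,2/h]$. This interval does satisfy the condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $a,a'\in B$ be the forms that vanish on the two rays of $C$. The map $\Psi_G$ of a ray is a constant times $y\mapsto y^j$, where $j$ is the signed lattice length of the form. So (b) holds if and only if $a$ and $a'$ are positive and primitive. Assume this.

The map $\Psi$ extends to the normalization $\PP^1\to Y$ of the curve $\Delta=0$. The character $z^m$ has order $\ell(m)$ at the zero of $\ell$. Hence $B$ is the list of inner edge normals of $Q$, scaled by the lattice lengths of the edges. So (a) holds if and only if no other form lies in the cone spanned by $a$ and $a'$. Equivalently, all other forms are negative. We write them as $-b_k=-\beta_ka-\beta_k'a'$, where $\beta_k,\beta'_k>0$ and $\beta_k'/\beta_k$ increases with $k$. Thus (a) and (b) together say that $(B,C)$ is the pair of a dart $\Pi$ with $s_0$ and $s_K$ primitive.

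We now analyze (c). Use the coordinate $\tau=a(x)/a'(x)$ on $\PP^1$, and let $m,m'\in N_\RR$ be the basis dual to $a,a'$. Along the curve,
\begin{equation}\label{eq:deriv}
\frac{d\log z^{m'}}{d\tau}\,=\,-\sum_{k}\frac{\beta_k\beta_k'}{\beta_k\tau+\beta_k'}\,=\,-\tau\,\frac{d\log z^{m}}{d\tau}.
\end{equation}
So $\Psi$ is an injective immersion for $\tau>0$. The points $\tau=0,\infty$ give simple zeros on two edges of length one. Hence (c) holds if and only if no point outside $[0,\infty]$ is mapped into $Y_{\geq0}$.

By conjugation it suffices to consider the closed upper half-plane. There the argument of $\Psi(\tau)$ is $\pi\,\Theta(\tau)$, where
\[
\pi\,\Theta(\tau)\,=\,\arg(\tau)\,a-\sum_k\arg(\beta_k\tau+\beta_k')\,b_k\ \in\ \Lambda_\RR .
\]
The point $\Psi(\tau)$ is positive if and only if $\Theta(\tau)$ is even. On the successive negative intervals between the roots, $\Theta$ takes the values $s_0,\ldots,s_K$. For non-real $\tau$, the two derivatives in \eqref{eq:deriv} are nonzero and have non-real ratio. So $\Theta$ is a local diffeomorphism with Jacobian of constant sign. Replace $0$, $\infty$ and the $K$ roots by infinitesimal semicircles. Then $\Theta$ extends continuously to a closed disk, and its boundary values run once around $\partial\Pi$. By counting degrees, $\Theta$ maps the open half-plane bijectively onto the interior of $\Pi$. This description of the coamoeba is due to Nilsson and Passare \cite{NP}.

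Finally, the root of $b_k$ is mapped to the orbit with coordinate $z^v$, where $v$ is primitive and $b_k(v)=0$. The sign of $z^v$ there is $(-1)^{s_k(v)}$, and $|s_k(v)|$ is the height of the $k$th triangle.

We conclude that (3) holds if and only if $s_0,s_K$ are primitive, all heights are odd, and no vertex $s_k$ or interior point of $\Pi$ is even. By Lemma~\ref{lem:triangle}, this is equivalent to $\Pi\cap2\Lambda=\{0\}$. The second assertion follows from the last part of Theorem~\ref{thm:main}, whose proof gives a product of sheets of the same dimension as the model.
\end{proof}

For $K=1$ the sheet is the coin, and we recover the parametrizations $p_j=c_jt^{\mu_j}(1-t)^{\nu_j}$ of \cite{BM}. In general the curve has $K$ poles. It also has $K-1$ cusps, at the zeros of \eqref{eq:deriv}.

\begin{corollary}
Every cyclic quotient surface singularity determines a statistical pair. Curves with rational MLE can have any positive number of poles.
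\end{corollary}

\begin{proof}
The singularity is given by a pointed two-dimensional cone in a lattice. The compact edges of the convex hull of its nonzero lattice points bound a dart, all of whose triangles have height one. This dart has no nonzero even point, and the same holds in the sublattice generated by its vertices. To get $K$ poles, start with a lattice basis $s_0,s_1$ and set $s_{k+1}=3s_k-s_{k-1}$.
\end{proof}

\section{Proof of the Main Theorem}

We begin with the easier implications, then prove the Positivstellensatz, and then apply it. Let $U_C=\Spec\CC[C\cap N]$. If $C$ is a corner, then this is the chart of $Y$ at the vertex $0$. Fix an integral linear form $\omega$ that is positive on $C\setminus\{0\}$. For $z\in U_C$ and $t>0$ we define points $|z|$ and $t\cdot z$ by $|z|^m=|z^m|$ and $(t\cdot z)^m=t^{\omega(m)}z^m$.

For each face $G\neq\{0\}$ there is a factorization
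\begin{equation}\label{eq:split}
\Psi(x)^m\,=\,\Psi_G([x])^{[m]}\,E_m(x),\qquad\text{where}\quad E_m(x)=\prod_{\ell\notin B_G}\tilde\ell(x)^{\ell(m)} .
\end{equation}
The function $E_m$ is holomorphic near $G^\circ$ and positive on $G^\circ$. Note that $\Psi_G(ty)^\gamma=t^{\sigma_G(\gamma)}\Psi_G(y)^\gamma$. Suppose that $f_G=\sum c_\gamma z^\gamma$ is as in (b). Then $\Psi_G$ is birational, and scaling $y$ shows that $\sigma_G(\gamma)=1$ for all exponents $\gamma$. Hence $f_G\circ\Psi_G=\sigma_G$. The exponents generate the cone $C/G$, because $\theta f_G$ attains every interior point of it at a positive argument.

\begin{lemma}\label{lem:extend}
If {\rm(b)} holds, then $\Psi$ extends continuously from $C^\circ$ to a map $C\setminus\{0\}\to U_C$. For $x\in G^\circ$ and $m\in C\cap N$, the value $\Psi(x)^m$ is $E_m(x)$ if $m\in G$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $x\in C^\circ$ approach a point of $G^\circ$. Then $f_G(\Psi_G([x]))=\sigma_G(x)$ tends to zero, and so does each of its positive terms. Hence $\Psi_G([x])^{[m]}\to0$ for all $m\in C\setminus G$. Now use \eqref{eq:split}.
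\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(1)} $\Leftrightarrow$ {\rm(2)} $\Rightarrow$ {\rm(3)}]
For $H=(\ell(m_j))$, formula \eqref{eq:horn} reads $p_j=c_j\Psi(\sum_k u_km_k)^{m_j}$ with $c_j=\pm\lambda_j$. If the $m_j$ lie in $C$ and span $N_\RR$, then we have a Horn pair exactly when all $c_j>0$ and $\sum c_jz^{m_j}=1$ on $\nabla$. Constant terms can be removed by rescaling. Thus (1) implies (2).

Let $P=\sum c_mz^m$ be as in (2). Since $P$ is constant on $\nabla$, we have
\begin{equation}\label{eq:normal}
\theta P(\Psi(x))\,=\,\kappa(x)\,x\quad\text{with }\kappa(x)>0,\qquad\text{for all }x\in C^\circ.
\end{equation}
So the exponents of $P$ generate $C$, and (1) follows. Moreover, $P$ is strictly convex in $\log z$. By \eqref{eq:normal}, $\Psi(x)$ is the unique maximizer of $\langle x,\log z\rangle$ on the positive points with $P\leq1$. Any positive $z$ with $P(z)=1$ is such a maximizer, for $x=\theta P(z)$. Hence the sheet is the set of all positive solutions of $P=1$.

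We prove (b). Let $x=x_0+ty$, where $x_0\in G^\circ$, the class $[y]$ is interior to $C/G$, and $t\to0^+$. The terms of $P$ at $\Psi(x)$ are $c_mt^{\sigma_G(m)}\Psi_G([y])^{[m]}E_m(x)$. They sum to one, so all $\sigma_G(m)$ are nonnegative and some are zero. In the limit, \eqref{eq:normal} writes a multiple $\kappa_0x_0$ as a positive combination of the exponents with $\sigma_G(m)=0$. So $\kappa_0>0$, and these exponents lie in the face $G$. Now reduce \eqref{eq:normal} modulo the span of $G$, divide by $t$, and pass to the limit. This gives (b), with
\[
f_G\,=\,\kappa_0^{-1}\sum_{\sigma_G(m)=1}c_mE_m(x_0)\,z^{[m]}.
\]

Write $1-P=\Delta\Delta'$. Newton polytopes add under multiplication, so we may assume that both factors have constant term $1$ and exponents in $C$. By Lemma~\ref{lem:extend}, $\Delta$ vanishes at $\Psi(v)$ for each extreme ray $v$ of $C$. So $\Delta$ has an exponent on that ray, and (a) follows.

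If a face $R$ of $Q$ does not contain $0$, then $\Delta_R$ divides an initial form of $1-P$ with only negative coefficients. So it has no positive zeros. All other zeros in $Y_{\geq0}$ lie in $U_C$. There $t\mapsto P(t\cdot z)$ has positive derivative for $z\neq 0$. Hence these zeros are simple, and they are limits of positive solutions of $P=1$. This proves (c).
\end{proof}

For the converse we must produce $P$. The next theorem does this for varieties that need not be discriminants. In one variable it is essentially a result of Handelman \cite{Han}. Steps 1 and 4 of the proof are in the spirit of archimedean Positivstellens\"atze; compare \cite{PS}. The use of strict pseudoconvexity to obtain sums of squared moduli in Step 3 goes back to Lempert \cite{Lem} and to Catlin and D'Angelo \cite{CD}; see also \cite{TT}.

\begin{theorem}\label{thm:pos}
Let $U\subset\CC^k$ be the closure of a subtorus of $(\CC^*)^k$. Let $X\subset U$ be a subvariety defined over $\RR$, with ideal $I\subset\RR[w_1,\ldots,w_k]$. Suppose that $X_+=X\cap\RR^k_{\geq0}$ is nonempty, that $0\notin X_+$, and that the following hold.
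\begin{enumerate}
\item[(i)] The closure of $X$ in $\PP^k$ has no nonnegative point at infinity. In particular, $X_+$ is compact.
\item[(ii)] $X\cap D=X_+$, where $D=\{w\in U:\ |w^\alpha|\leq\max_{X_+}w^\alpha\text{ for all }\alpha\in\NN^k\}$.
\item[(iii)] Some $\varphi\in I$ is nonpositive on $D\cap\RR^k_{\geq0}$ near $X_+$, and the matrix
\[
\Lev_\varphi(w)\,=\,\bigl(\delta_{ij}\,\partial_i\varphi+\sqrt{w_iw_j}\,\partial_i\partial_j\varphi\bigr)
\]
is positive definite for all $w\in X_+$.
\end{enumerate}
Then some polynomial with nonnegative coefficients and zero constant term equals $1$ on $X$.
\end{theorem}

\begin{proof}
Write $f\succeq0$ if $f$ is congruent modulo $I$ to a polynomial with nonnegative coefficients. Put $h=1+w_1+\cdots+w_k$.

\smallskip\noindent
\emph{Step 1. If $f>0$ on $X_+$, then $h^\nu f\succeq0$ for all large $\nu$.}

Homogenize $f$. Add a large multiple of the sum of squares of generators of the homogeneous ideal of $X$, using powers of the homogenized $h$ to match degrees. By (i), the resulting form is positive on the closed simplex. By P\'olya's theorem \cite[\S2.24]{HLP}, its product with a high power of the sum of the variables has positive coefficients.

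\smallskip\noindent
\emph{Step 2. Let $L$ be a linear functional that vanishes on $I$ and is nonnegative on monomials. For each neighborhood $V$ of $X_+$ there is a constant $c$ with $|L(g)|\leq c\sup_{X\cap V}|g|$ for all polynomials $g$.}

By (ii) and compactness, there are monomials $v_1,\ldots,v_s$, including the variables, and numbers $\rho_j'>\rho_j>\max_{X_+}v_j$, such that $X\cap\{|v_j|<\rho_j'\text{ for all }j\}\subset V$. Choose $\nu$ with $h^\nu(\rho_j-v_j)\succeq0$ for all $j$. Induction on $\alpha\in\NN^s$ gives
\[
0\,\leq\, L(v^\alpha)\,\leq\, L(h^\nu v^\alpha)\,\leq\,\rho^\alpha L(h^\nu).
\]
The map $v$ embeds $X$ as a subvariety $X'\subset\CC^s$. By the estimate, $L$ induces a continuous functional on the holomorphic functions on the polydisk $\Omega$ with radii $\rho_j'$. By Cartan's Theorem B \cite[Ch.~VIII]{GR}, restriction to $X'\cap\Omega$ is surjective, and its kernel is generated by the ideal of $X'$. So the functional descends to the Fr\'echet space $\mathcal O(X'\cap\Omega)$. It is continuous there by the open mapping theorem.

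\smallskip\noindent
\emph{Step 3. If $g>0$ on $X_+$, then there is a neighborhood $V$ of $X_+$ such that $g$ is a uniform limit on $X\cap V$ of polynomials with nonnegative coefficients.}

We multiply vectors coordinatewise. Put $Z=\{\zeta\in U:\zeta\bar\zeta\in X_+\}$ and $\hat Z=\{\zeta\in U:\zeta\bar\zeta\in D\}$. The set $\hat Z$ is compact and polynomially convex. The Levi form of $\varphi(\zeta\bar\zeta)$ is unitarily equivalent to $\Lev_\varphi(\zeta\bar\zeta)$, so it is positive definite near $Z$. Define
\[
J(w)=\pi^{-k}\det(\delta_{ij}\partial_i\varphi+w_j\partial_i\partial_j\varphi)\qquad\text{and}\qquad \psi_a(\zeta)=\varphi(\zeta\bar a)-\tfrac12\varphi(a\bar a).
\]
On $X_+$ we have $J=\pi^{-k}\det\Lev_\varphi>0$. Choose $c,\delta>0$ so small that the following hold whenever $a$ lies in the $2\delta$-neighborhood $A$ of $Z$ and $|\zeta-a|\leq\delta$. First, $(gJ)(a\bar a)>0$. Second, $\varphi(\zeta\bar\zeta)\leq0$ if $\zeta\in\hat Z$. Third, by Taylor expansion,
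\begin{equation}\label{eq:peak}
2\re\psi_a(\zeta)\,\leq\,\varphi(\zeta\bar\zeta)-c\,|\zeta-a|^2 .
\end{equation}
Let $\chi:\CC^k\to[0,1]$ be smooth, supported in the ball of radius $\delta$, and equal to $1$ on the ball of radius $\delta/2$. Put $F_{a,n}(\zeta)=\chi(\zeta-a)e^{n\psi_a(\zeta)}$. We claim that, as $n\to\infty$,
\begin{equation}\label{eq:laplace}
n^k\int_AF_{a,n}(\zeta)\,\overline{F_{a,n}(\bar\xi)}\,(gJ)(a\bar a)\,da\ \longrightarrow\ g(\zeta\xi),
\end{equation}
uniformly for all $\zeta,\xi$ such that $\zeta\xi\in X$ and $\zeta,\bar\xi$ are close enough to a common point $a_0\in Z$.

By \eqref{eq:peak}, only a small fixed ball around $a_0$ contributes, up to an exponentially small error. There the integrand is the restriction to $b=\bar a$ of the holomorphic function $e^{n\psi}(gJ)(ab)$, where $\psi=\varphi(\zeta b)+\varphi(a\xi)-\varphi(ab)$. Translate the contour to $(a,b)=(\zeta+s,\,\xi+\bar s)$. By Stokes' theorem the error is again exponentially small, since the translation is short and $\re\psi<0$ on the boundary sphere. As $\varphi(\zeta\xi)=0$, on the new contour we have
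\[
\psi\,=\,-\sum_{i,j}\lambda_{ij}s_i\bar s_j+O(|s|^3),\qquad \lambda_{ij}=\frac{\partial^2\varphi(ab)}{\partial a_i\partial b_j}\Big|_{(\zeta,\xi)} .
\]
The matrix $(\lambda_{ij})$ is close to the Levi form at $a_0$, and its determinant is $\pi^kJ(\zeta\xi)$. Rescaling $s$ by $\sqrt n$ and evaluating the Gaussian integral proves \eqref{eq:laplace}.

Next we replace $F_{a,n}$ by polynomials. Let $\eta=c\delta^2/16$. By \eqref{eq:peak}, we have $\bar\partial F_{a,n}=O(e^{-n\eta})$ on a sufficiently thin pseudoconvex neighborhood of $\hat Z$, uniformly in $a$. On a bounded pseudoconvex domain, $\bar\partial$ can be solved with an $L^2$ bound that depends only on the domain. Also, functions holomorphic near a polynomially convex compact set are uniform limits of polynomials on that set. See \cite[\S4.4, \S2.7]{Hor}. Hence there are polynomials $f_{a,n}$ with $f_{a,n}-F_{a,n}=O(e^{-n\eta})$ on a fixed neighborhood of $\hat Z$. Near $Z$ we have $|F_{a,n}|\leq e^{n\eta/2}$. So \eqref{eq:laplace} remains true if, for each $n$, we replace the integral by a fine Riemann sum and then $F_{a,n}$ by $f_{a,n}$. Thus $g(\zeta\xi)$ is a uniform limit of finite sums $\sum f(\zeta)\overline{f(\bar\xi)}$ with polynomials $f$.

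Let $w\in X$ be close to $X_+$. Squaring is surjective on $U$, so $w=\zeta^2$ with $\zeta\in U$. Both $\zeta$ and $\bar\zeta$ are close to one real point of $Z$. We apply the approximation to $(t\zeta,\,t^{-1}\zeta)$, and we average over $t$ in the compact subtorus of $U$. If $f=\sum f_m\zeta^m$ on $U$, with monomials $\zeta^m$ that are distinct as functions on $U$, then
\[
\int f(t\zeta)\,\overline{f(t\bar\zeta)}\,dt\,=\,\sum_m|f_m|^2\,w^m .
\]
This is a polynomial in $w$ with nonnegative coefficients, so Step 3 is complete.

\smallskip\noindent
\emph{Step 4. We have $1-\epsilon\sum w_i\succeq0$ for some $\epsilon>0$.}

Suppose not. For each $j$, the monomials of degree at most $j$ generate a closed cone in a finite-dimensional subspace of $\RR[w]/I$. So there is a functional $L_j$ on their span, nonnegative on this cone, with $L_j(1)<L_j(\sum w_i)/j$. By Step 1, choose $\rho$ and $\nu\geq1$ with $h^\nu(\rho-h)\succeq0$. Normalize $L_j(h^\nu)=1$. For each $s$ and all large $j$ we have $L_j(h^{\nu+s})\leq\rho^s$. Hence a subsequence converges on all monomials. The limit $L$ is as in Step 2, with $L(1)=0$ and $L(h^\nu)=1$. For small $\epsilon$, the polynomial $g=1-\epsilon h^\nu$ is positive on $X_+$. Steps 2 and 3 give $L(g)\geq0$. But $L(g)=-\epsilon$, a contradiction.

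\smallskip
So $1\equiv c_0+P_0$ modulo $I$, where $c_0$ is a constant and $P_0$ has nonnegative coefficients, zero constant term, and all linear terms. Evaluating on $X_+$ gives $c_0<1$. The desired polynomial is $P_0/(1-c_0)$.
\end{proof}

From now on we assume (3), and we verify the hypotheses of Theorem~\ref{thm:pos} in suitable coordinates. By Lemma~\ref{lem:extend} and (c), the zero set of $\Delta$ in $Y_{\geq0}$ is the compact connected set $\Sigma=\Psi(C\setminus\{0\})\subset U_C$. By continuity, $\theta\Delta(\Psi(x))$ is a multiple of $x$ for all $x\in C\setminus\{0\}$. It is nonzero by (c).

It follows that the derivative of $t\mapsto\Delta(t\cdot z)$, for nonnegative $z$, is nonzero and has the same sign at all zeros. So each nonnegative ray meets $\Sigma$ at most once. The rays that meet $\Sigma$ form an open and closed set, so all of them do. We define $q:U_C\to\RR_{\geq0}$ by $|z|\in q(z)\cdot\Sigma$ and $q(0)=0$. This function is continuous and proper, and it is smooth on $T$.

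The next lemma shows that our condition on nonnegative zeros also controls the complex zeros.

\begin{lemma}\label{lem:convex}
The zeros of $\Delta$ in $\{q\leq1\}$ are the points of $\Sigma$. The set $\{q\leq1\}$ is defined by the inequalities $|z^m|\leq\max_\Sigma z^m$ for $m\in C\cap N$. For $x\in G^\circ$, the quadratic form
\[
\cF_x(v)\,=\,\sum_{\ell\notin B_G}\frac{\ell(v)^2}{\ell(x)}
\]
on the span of $G$ is positive semidefinite with kernel $\RR x$.
\end{lemma}

\begin{proof}
The zero set of $\Delta$ in $U_C$ is the closure of $\nabla$, because $\Delta(0)=1$. Let $z_0$ minimize $q$ on it. Write $|z_0|=q(z_0)\cdot\Psi(x_0)$ with $x_0\in G^\circ$ and $\omega(x_0)=1$. For the first assertion it suffices to show that $z_0=\Psi(x_0)$.

Fix generators $g$ of the semigroup $C\cap N$ and a lattice point $m_1\in C^\circ$. For $\epsilon>0$, the function
\[
h_\epsilon(z)\,=\,\log q(z)+\sum_g|z^g-z_0^g|^2-\epsilon\log|z^{m_1}|
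\]
attains its minimum on $\nabla\subset T$, at a point $z_\epsilon$. As $\epsilon\to0$ we have $z_\epsilon\to z_0$. At a point with $|z|\in\RR_{>0}\cdot\Psi(x)$, the gradient of $\log q$ with respect to $\log|z|$ is $x/\omega(x)$. Therefore $x_\epsilon=2\,\partial h_\epsilon/\partial\log z$, evaluated at $z_\epsilon$, tends to $x_0$.

The tangent cone of $\nabla$ at $z_\epsilon$ is a complex cone of dimension $r-1$. By minimality it lies in a real half-space, so it equals the complex hyperplane with normal $x_\epsilon$. This hyperplane is a limit of tangent hyperplanes at smooth points. Indeed, in local coordinates where it is $\{s=0\}$, the branches $s=s_j(y)$ of $\nabla$ are $o(|y|)$. Along a general ray they are holomorphic on balls of radius comparable to $|y|$, and Cauchy's estimate shows that their gradients tend to zero.

By Kapranov's theorem, we obtain a sequence $x_\nu\to x_0$ in $N_\CC$ with $\Psi(x_\nu)\to z_0$. For $m\in G\cap N$ this gives $z_0^m=\lim E_m(x_\nu)=\Psi(x_0)^m$. All other monomials vanish at both points. Hence $z_0=\Psi(x_0)$.

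The set $\{\log|z|:q(z)<1\}$ is connected, avoids the amoeba of $\Delta$, and has its boundary in the amoeba. So it is a component of the complement, and such components are convex \cite[Ch.~6, \S1]{GKZ}. Its normal at $\log\Psi(x)$ is $x$. Therefore
\[
F(x)\,=\,\sum_{\ell\in B}\ell(x)\log\tilde\ell(x)\,=\,\max_{x'\in C^\circ}\,\langle x,\log\Psi(x')\rangle\qquad\text{for }x\in C^\circ .
\]
By continuity, $F$ is convex on $C$, and $\max_\Sigma z^m=\Psi(m)^m$ for nonzero $m\in C\cap N$. If $|z|=t\cdot\Psi(x)$ with $t>1$ and $x\in G^\circ$, then $|z^m|>\Psi(m)^m$ for lattice points $m\in G^\circ$ whose direction is close to $x$. This proves the second assertion.

Finally, $\cF_x$ is the Hessian of $F|_G$, so it is positive semidefinite. It is also the differential of $\log\Psi$ on $G^\circ$. Up to scaling, $\Psi|_{G^\circ}$ has the smooth left inverse $\theta\Delta$. So the kernel is $\RR x$.
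\end{proof}

We now choose coordinates. Let $\Gamma_G\subset N/N_G$ be the monoid generated by the exponents of $f_G$, and put $\Gamma_C=\{0\}$.

\begin{lemma}\label{lem:coords}
There is a finite set $\cG\subset(C\cap N)\setminus\{0\}$, of size $k$ say, with two properties.
\begin{enumerate}
\item The monomials $1$ and $z^g$, $g\in\cG$, define an injective morphism $Y\to\PP^k$. The preimage of $\CC^k$ is $U_C$, and the preimage of the nonnegative points is $Y_{\geq0}$.
\item For each face $G\neq\{0\},C$, all classes $[g]$ lie in $\Gamma_G$, and all exponents of $f_G$ are among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subsetneq G'$ be nonzero faces. We claim that $\Gamma_G$ maps onto $\Gamma_{G'}$, and that its elements in $G'/G$ generate both this cone and the lattice $N_{G'}/N_G$.

For $G'=C$ the claim holds because $\theta f_G$ is birational. Otherwise, work in $N/N_G$ and split off $N_{G'}/N_G$. Let $y_0$ be in the relative interior of $G'/G$, and substitute $y=y_0+\theta f_{G'}(z)$ into $y=\theta f_G(\Psi_G(y))$. As in \eqref{eq:split}, we get
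\begin{equation}\label{eq:series}
y_0+\theta f_{G'}(z)\,=\,\sum_\gamma c_\gamma\,E'_\gamma\bigl(y_0+\theta f_{G'}(z)\bigr)\,z^{[\gamma]}\,\gamma .
\end{equation}
Here $\gamma$ runs over the exponents of $f_G$, and $E'_\gamma$ is the product over $B_G\setminus B_{G'}$. Each factor $E'_\gamma$ expands as a series in the monomials of $\Gamma_{G'}$, with positive constant term. We compare terms in the grading by $\sigma_{G'}$.

Degree zero gives $y_0=\sum_{\gamma\in G'/G}c_\gamma E'_\gamma(y_0)\gamma$ for all $y_0$. So these $\gamma$ generate the cone $G'/G$. The logarithmic gradient of $\sum_{\gamma\in G'/G}c_\gamma z^\gamma$ has a rational right inverse and is therefore birational. So they also generate the lattice. Degree one, modulo the span of $G'$, shows that each exponent of $f_{G'}$ is a class $[\gamma]$. Suppose that some $[\gamma]$ is not in $\Gamma_{G'}$, and take one of least degree. Its coefficient on the right of \eqref{eq:series} is a positive combination of nonzero vectors in a pointed cone, while on the left it is zero. This contradiction proves the claim.

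Let $S$ be the set of all $m\in C\cap N$ whose class lies in $\Gamma_G$ for every face $G\neq\{0\}$. We next show:
\begin{equation}\label{eq:shift}
\text{if $m\in N$ has its class in $\Gamma_G$ and $v\in G^\circ\cap N$, then $m+nv\in S$ for all large $n$.}
\end{equation}
Clearly $m+nv\in C$ for large $n$. Let $G'$ be any nonzero face, and let $G''$ be the smallest face containing $G$ and $G'$. By the claim, the class of $m$ modulo $G''$ lies in $\Gamma_{G''}$. So its class modulo $G'$ is an element of $\Gamma_{G'}$ plus some $d\in N_{G''}/N_{G'}$. The class of $v$ is in the relative interior of $G''/G'$. A finitely generated monoid contains all points of its group that lie deep enough in its cone. Hence $d+n[v]\in\Gamma_{G'}$ for large $n$, which proves \eqref{eq:shift}.

Take $\cG=(S\cap nQ)\setminus\{0\}$ with $n$ large and divisible. By \eqref{eq:shift}, the set $S$ contains lifts of all exponents of all $f_G$, and these lie in $nQ$ for large $n$. This gives (2). For each face $R\neq\{0\}$ of $Q$, pick a rational point $v$ in its relative interior. By \eqref{eq:shift}, the set $S\cap nR$ contains $nv$ and $nv+e$, for all $e$ in a basis of the lattice parallel to $R$. So $\cG\cup\{0\}$ has convex hull $nQ$, and it affinely generates the lattice of every face. This gives (1).
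\end{proof}

Let $U$ and $X$ be the images in $\CC^k$ of $U_C$ and of the zero set of $\Delta$ in $U_C$. We use the coordinates $w_g=z^g$, and we identify $X_+$ with $\Sigma$.

\begin{lemma}\label{lem:levi}
Some $\varphi$ in the ideal $I$ of $X$ has $\partial_g\varphi>0$ for all $g\in\cG$ and $\Lev_\varphi$ positive definite, at every point of $X_+$.
\end{lemma}

\begin{proof}
Let $w=\Psi(x_0)$ with $x_0\in G^\circ$. We first compute the Zariski tangent space $T_wX$. Near $w$, the variety $U_C$ is the product of the orbit of $G$ and a normal toric variety, and $\Delta$ has nonzero derivative along the orbit. So the zero set of $\Delta$ is normal at $w$, and its injective image $X$ is analytically irreducible there.

Split $N=N_G\oplus N/N_G$. Let $x$ vary near $x_0$ in a slice of the complex span of $G$ transverse to $x_0$, and let $z$ vary near the origin of $\Spec\CC[\Gamma_G]$. By Lemma~\ref{lem:coords}(2) and \eqref{eq:split}, the formulas
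\[
w_g\,=\,z^{[g]}\,E_g\bigl(x+\theta f_G(z)\bigr)
\]
define a holomorphic map from this germ of dimension $r-1$ into $X$. The exponents $\gamma$ of $f_G$ all have degree one, so they minimally generate $\Gamma_G$. A tangent vector to the source is thus a pair $(v,\eta)$, with $v$ tangent to the slice and one coordinate $\eta_\gamma$ for each $\gamma$. Put $y=\sum c_\gamma\eta_\gamma\gamma$. The image of $(v,\eta)$ is given by
\[
dw_g=E_g(x_0)\,\eta_{[g]}\quad(g\notin G),\qquad\quad \frac{dw_g}{w_g}=\sum_{\ell\notin B_G}\frac{\ell(g)\,\ell(v+y)}{\ell(x_0)}\quad(g\in G),
\]
where $\eta_{[g]}=0$ if $[g]$ has degree at least two. If $dw=0$, then $\eta=0$ by Lemma~\ref{lem:coords}(2), and $v=0$ by Lemma~\ref{lem:convex}. So our map is a closed embedding of germs. By irreducibility it is onto the germ of $X$, and the displayed vectors form $T_wX$.

Write $x_0=\sum_{g\in\cG\cap G}\mu_gg$ with all $\mu_g>0$. Then
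\[
\sum_{g\in \cG\cap G}\mu_g\frac{dw_g}{w_g}\,=\,\sum_{\ell\notin B_G}\ell(v+y)\,=\,-\sigma_G(y)\,=\,-\sum_\gamma c_\gamma\eta_\gamma .
\]
Since all $c_\gamma$ are positive, a tangent vector with nonnegative coordinates is zero. By linear programming duality, some element of $I$ has all partial derivatives positive at $w$. We combine finitely many such elements, using polynomial approximations to a partition of unity on $X_+$. This gives $\varphi\in I$ with all $\partial_g\varphi>0$ on $X_+$.

We claim that $\Lev_\varphi(w)$ is positive on each nonzero $\xi\in\RR^k$ with $(\sqrt{w_g}\,\xi_g)_g\in T_wX$. This tangent vector has $\eta=0$, so it is the velocity of a curve $s\mapsto\Psi(x_0+sv)$ with $v$ in the span of $G$. The function $\varphi$ vanishes on all such curves. Differentiating once shows that $\sum_{g}w_g\,\partial_g\varphi\cdot g\in G^\circ$ is in the kernel of $\cF_{x_0}$. So it equals $\kappa x_0$ with $\kappa>0$. Differentiating twice gives
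\[
\xi^{\mathsf T}\Lev_\varphi(w)\,\xi\,=\,\sum_{g\notin G}\partial_g\varphi\,\xi_g^2\,-\,\kappa\,\frac{d^2}{ds^2}\Big|_{s=0}\log\Psi(x_0+sv)^{x_0}\,=\,\sum_{g\notin G}\partial_g\varphi\,\xi_g^2+\kappa\,\cF_{x_0}(v).
\]
This is positive by Lemma~\ref{lem:convex}.

Finally, add $M\sum\varphi_i^2$ to $\varphi$, where the $\varphi_i$ generate $I$. The first derivatives on $X_+$ do not change. The matrix $\Lev_\varphi(w)$ gains $M$ times a positive semidefinite matrix whose kernel consists of the vectors $\xi$ just considered. By compactness, it is positive definite on $X_+$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(3)} $\Rightarrow$ {\rm(2)}]
Hypothesis (i) of Theorem~\ref{thm:pos} holds by Lemma~\ref{lem:coords}(1), since $\Sigma\subset U_C$. The set $\cG$ generates the cone $C$, so Lemma~\ref{lem:convex} gives $D=\{q\leq1\}$ and (ii). The nonnegative points of $D$ near $X_+$ have the form $t\cdot w$, with $w\in X_+$ and $t\leq1$ close to $1$. The polynomial $\varphi$ from Lemma~\ref{lem:levi} increases with $t$ there, so (iii) holds. Substituting $w_g=z^g$ into the polynomial given by Theorem~\ref{thm:pos} yields $P$.
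\end{proof}

It remains to split an arbitrary model into sheets. Decompositions of this kind are known for defective discriminants \cite{CC}. We derive ours from a theorem of Lov\'asz \cite{Lov}. If $V_1,\ldots,V_t$ are nonzero spaces of linear forms and $u$ is a general vector, then
\begin{equation}\label{eq:lovasz}
\dim\sum_j(V_j\cap u^\perp)\,=\,\min\,\sum_{\mathcal B}\Bigl(\dim\sum_{j\in\mathcal B}V_j-1\Bigr),
\end{equation}
where the minimum is over all partitions of $\{1,\ldots,t\}$ into blocks $\mathcal B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, last assertion]
Consider a model that is a monomial image of a product of sheets. We discard the factors that do not occur in the monomials, and we write $m_j=(m_{1j},\ldots,m_{sj})$. Fixing positive points in all factors but the $i$th, we obtain a polynomial as in (2) for that factor. By \eqref{eq:normal}, its exponents generate $C_i$. So $x_i=\sum_ju_jm_{ij}$ lies in $C_i^\circ$ for positive $u$. Up to a constant, the log-likelihood is $\sum_i\langle x_i,\log z_i\rangle$. We saw that it is maximized at $z_i=\Psi_i(x_i)$. Thus the MLE is rational.

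Conversely, let $\mathcal M$ have dimension $d$ and rational MLE $\Phi$. By \cite[Lemma 3, Proposition 23]{DMS}, it has a Horn pair in which no row is zero, no two rows are proportional, and the nonzero entries in each row have the same sign. The Jacobian matrix of $\log\Phi$ is symmetric and annihilates $u$. So a general fiber of $\Phi$ lies in the logarithmic conormal space of the image. Both have dimension $n+1-d$, so the fiber is dense in that linear space.

Group the rows of $H$ according to proportionality on the fiber through a general $u$. Since $\Phi$ is constant on the fiber, unique factorization shows that each group sums to zero. Let $V_j$ be the span of the $j$th group. The fiber lies in the common kernel of the spaces $V_j\cap u^\perp$, and $\Phi$ is constant on that kernel. So $d$ is the left side of \eqref{eq:lovasz}. Merging groups, we partition $H$ into submatrices $H_1,\ldots,H_s$, with zero column sums and ranks $r_i\geq2$, such that $\sum(r_i-1)=d$.

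Let $N_i$ be the lattice of integer vectors in the column span of $H_i$. The coordinate forms on $N_i$ are a configuration $B_i$, and the columns $m_{ij}$ of $H_i$ lie in a chamber $C_i$. We have
\[
\Phi_j(u)\,=\,c_j\prod_i\Psi_i(H_iu)^{m_{ij}}\qquad\text{with }c_j>0 .
\]
The map $u\mapsto(\Psi_i(H_iu))_i$ has an image of dimension at least $d$, while $\dim\nabla_i\leq r_i-1$. So each $\nabla_i$ is a hypersurface, and the map is dominant onto $\prod\nabla_i$. Hence $\sum c_jz^{m_j}=1$ on that product. Fixing all factors but one shows that each $(B_i,C_i)$ satisfies (2). By the first paragraph, $\Phi$ is the MLE of the monomial image of the product of their sheets. A model is the image of its MLE, so this monomial image equals $\mathcal M$.
\end{proof}

\section{Constructing Models from Four Monomials}

We return to \eqref{eq:tetra}, with $\gcd(\alpha,\beta,\gamma)=1$. These discriminants were searched by computer for $\gamma\leq17$ in \cite[Example 25]{DMS}. The lattice $N$ consists of all $x\in\ZZ^2$ for which $b(x)=(\alpha x_1+\beta x_2)/\gamma$ is an integer. The configuration is $B=\{x_1,\,x_2,\,-b,\,b-x_1-x_2\}$. Put $\delta=\gamma-\beta$.

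\begin{corollary}\label{cor:tetra}
This configuration has at most one statistical chamber. It has one if and only if $\alpha,\delta,\gamma$ are pairwise coprime and
\[
\alpha\text{ divides one of }\ \gamma-\delta,\ 2\gamma-\delta,\ \gamma-2\delta,\qquad
\delta\text{ divides one of }\ \gamma-\alpha,\ 2\gamma-\alpha,\ \gamma-2\alpha .
\]
\end{corollary}

\begin{proof}
In the pair of a dart, the forms $b_k$ are positive combinations of $a$ and $a'$. This forces $\{a,a'\}=\{x_1,x_2\}$. The dart has vertices $s_0=x_2$, $s_1=x_2-b$ and $s_2=-x_1$. They generate $\Lambda$, subject to the relation $\gamma s_1=\delta s_0+\alpha s_2$. So the three vertices are primitive if and only if $\alpha,\delta,\gamma$ are pairwise coprime.

Assume this. The triangle $0,s_0,s_1$ is as in Lemma~\ref{lem:triangle} if and only if some integral linear function takes the values $(1,1)$, $(1,2)$ or $(2,1)$ on $(s_0,s_1)$. Its value on $s_2$ is then $(\gamma-\delta)/\alpha$, $(2\gamma-\delta)/\alpha$ or $(\gamma-2\delta)/\alpha$. This gives the first divisibility condition. The second follows by symmetry.
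\end{proof}

For given $\alpha$ and $\delta$, at most nine residue classes of $\gamma$ modulo $\alpha\delta$ qualify. On the other hand, $\gamma=2\alpha+\delta$ qualifies whenever $\delta$ is odd and coprime to $\alpha$. So the number of statistical triples with $\gamma\leq n$ has order $n^2$, while the number of all triples has order $n^3$. This explains the scarcity observed in \cite{DMS}.

Of the $613$ triples with $\gamma\leq17$, exactly $143$ satisfy Corollary~\ref{cor:tetra}. The algorithm in \cite{DMS} tests only the discriminant itself, and it found $123$. Here is one of the missing cases.

\begin{example}[$\alpha=1,\beta=8,\gamma=11$]
Corollary~\ref{cor:tetra} applies, since $\delta=3$ divides $\gamma-2\alpha=9$. Up to sign, the discriminant of $1-xt-yt^8+t^{11}$ is
\[
\begin{aligned}
&11^{11}-214358881000\,x^3y-6588450000\,x^6y^2-4410000000\,x^9y^3-10^{10}x^{11}\\
&\quad-89796883968\,xy^4+\underline{15884154\,x^4y^5}+\underline{4630500\,x^7y^6}-53526528\,x^2y^8\\
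&\quad-33191424\,x^5y^9-22235661\,x^8y^{10}-452984832\,y^{11}.
\end{aligned}
\]
The underlined terms have the wrong sign. After multiplication by $1+xy^4/1000$, all $17$ nonconstant terms are negative. We obtain a curve with rational MLE in $\Delta_{16}$.
\end{example}

For models of dimension two and higher, Theorem~\ref{thm:main} is a decision procedure rather than a list. Excluding stray zeros is then a computation in real algebraic geometry, whereas for curves it reduces to looking for even points. Nisse and Sottile \cite[Conjecture 4.1]{NS} expect that the coamoeba of a discriminant with $r\geq3$ is determined at infinity. This suggests a reduction to polygons.

\begin{problem}
Suppose that $C$ is a corner, that $(B,C)$ is log-linear at the boundary, and that $\Delta$ has no stray zeros on the faces of $Q$ of dimension at most two. Must $(B,C)$ be statistical? If $(B,C)$ is statistical, how large a degree can be needed for $P$?
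\end{problem}

\end{document}
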